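\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\Mid}{\mathsf{mid}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\FT}{\mathit{FT}}
\newcommand{\RT}{\mathit{RT}}
\newcommand{\NS}{\mathit{NS}}
\newcommand{\TS}{\mathit{TS}}
\newcommand{\ND}{\mathit{ND}}
\newcommand{\Bis}{B_1\text{--}B_4}

\title{Axiomatizing the linear time semantics\\ without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Frutos Escrig, Gregorio Rodr\'iguez, Palomino and Romero Hern\'andez showed
that two parametric axioms, added to those for bisimilarity, characterize the
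failures, readiness, failure trace and ready trace preorders. We prove this
theorem by a short structural induction that uses no normal forms or closure
operators. The idea is to disregard the observation made at the initial state,
so that choice becomes a least upper bound. The same induction gives the
axiomatizations of the equivalences and covers the layers of plain, complete
and trace simulation, with the exception of possible futures. For that
semantics we show that the proposed axioms are incomplete, and we give a
complete replacement.
\end{abstract}

\section{Introduction}

Algebraic laws have served to compare process semantics since Hennessy and
Milner axiomatized bisimilarity~\cite{HM85} and Brookes, Hoare and Roscoe
introduced the failures model~\cite{BHR84}. Van Glabbeek's linear
time-branching time spectrum~\cite{Gla01} gathers such laws for most of the
classic semantics over one small language, BCCSP.

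De Frutos Escrig, Gregorio Rodr\'iguez, Palomino and Romero
Hern\'andez~\cite{FGPR13} found a common pattern behind them. They divide the
spectrum into layers, according to what can be seen of a single state, and
obtain four linear semantics in each layer by varying how these local
observations are compared along a run. Their central theorem says that each of
the four is axiomatized by the simulation axiom of its layer and one instance
of a generic axiom $(\ND)$. It is proved for the layer of ready simulation
\cite[Theorem~5.4]{FGPR13}, and stated, with an indication of how to adapt the
proof, for that of trace simulation \cite[Theorem~5.11]{FGPR13}. This theorem
is our subject. We do not revisit the logical and operational presentations
that are also developed in~\cite{FGPR13}.

\subsection{Overview of results}

\begin{itemize}
\item If the initial state is left unobserved, each linear preorder becomes a
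  preorder $\lesssim$ that is described by recursion on the syntax of its
  left argument (Proposition~\ref{prop:rec}). Soundness follows directly from
  this description.

\item Following the same recursion, we show that $p\lesssim q$ implies that
  $q\simeq q+p$ is derivable (Proposition~\ref{prop:abs}). This one statement
  gives completeness for the preorders and for the equivalences
  (Theorem~\ref{thm:main}). It covers all of Theorem~5.4 of~\cite{FGPR13} and
  three of the four cases of its Theorem~5.11.

\item The fourth case, possible futures, is false as soon as there are two
  actions (Proposition~\ref{prop:counter}). It becomes true when the prefixes
  in the axiom are replaced by paths (Theorem~\ref{thm:pf}).
\end{itemize}
The proofs rely on no earlier completeness theorem and on no result
of~\cite{FGPR13}.

\subsection{Some related work}

The classic completeness proofs first bring processes into a special shape.
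De Nicola and Hennessy~\cite{DH84} use saturated normal forms for the testing
preorders. Bergstra, Klop and Olderog~\cite{BKO88} treat readiness and failures
by transformations of process graphs, as do Baeten, Bergstra and
Klop~\cite{BBK87} for ready traces. The axiomatizations over BCCSP are
established in~\cite{Gla01}, and that of impossible futures by Chen, Fokkink
and van Glabbeek~\cite{CFG15}. Graded monads~\cite{DMS19} give uniform
algebraic presentations of another kind, in which ready or failure sets belong
to the signature.

The closest proof to ours is the generic one in \cite[Section~5]{FGPR13}. It
expands $q$ into a head normal form, with a summand for each action, derivative
and suitable set of offers. It then derives that this form is below $q$, and
uses closure operators on sets of observations to find, for each derivative of
$p$, a derivative of the normal form that is semantically above it. We keep one
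ingredient of that proof, the merging of derivatives by repeated use of $(\ND)$,
which is a form of the subset construction. We dispense with the normal form
and with the need for a semantically larger derivative. Our induction
hypothesis applies to processes with different initial observations, and the
derivative of $p$ is then itself substituted into the axiom.
Example~\ref{exa:if} shows a case where the two approaches part.

Reading $q\simeq q+p$ as an order is standard for semilattices. It underlies
the canonical preorders of de Frutos Escrig and Gregorio
Rodr\'iguez~\cite{FG07,FG08}, from whose work the axiom $(\NS_\equiv)$ below
also comes. Axioms for an equivalence are often obtained from those for its
preorder by the algorithm of Aceto, Fokkink and Ing\'olfsd\'ottir~\cite{AFI07};
here that further step is unnecessary.

\subsection{Paper structure}

Section~\ref{sec:prel} recalls the semantics and the axioms.
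Section~\ref{sec:obs} introduces the preorder $\lesssim$, and
Section~\ref{sec:main} proves the theorem. Section~\ref{sec:pf} deals with
possible futures, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

BCCSP processes over a set of actions, finite or infinite, are given by
$p::=\nil\mid ap\mid p+p$. The process $\nil$ has no transitions, $ap$ has the
single transition $ap\tran{a}p$, and $p+q$ has the transitions of $p$ and those
of $q$. If $p\tran{a}p'$ we call $p'$ an \emph{$a$-derivative} of $p$. A
\emph{run} of $p$ is a sequence $p=p_0\tran{a_1}\cdots\tran{a_n}p_n$ with
$n\ge0$, and $a_1\dots a_n$ is its \emph{trace}. Empty sums stand for $\nil$,
and we omit trailing $\nil$'s in examples.

Each layer is determined by a \emph{local observer} $N\in\{U,C,I,T\}$. Here
$T(p)$ is the set of traces of $p$ and $I(p)$ its set of initial actions;
$C(p)$ is $\emptyset$ if $I(p)=\emptyset$ and $\{\ast\}$ otherwise; and
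$U(p)=\emptyset$. The following properties are immediate.
\begin{enumerate}
\item[(N1)] $N(p+q)=N(p)\cup N(q)$.
\item[(N2)] $T(p)\subseteq T(q)$ implies $N(p)\subseteq N(q)$. For $N\neq T$,
  the hypothesis $I(p)\subseteq I(q)$ suffices.
\item[(N3)] $N(p)=N(q)$ implies $N(ap)=N(aq)$.
\end{enumerate}

Within a layer, a semantics is selected by $Z\in\{F,R,\FT,\RT\}$, which fixes
two relations $\Mid$ and $\End$ and a side condition $M$ as in
Table~\ref{tab}. In every row $\Mid$ and $\End$ are preorders, and $\End$
implies $\Mid$.

\begin{table}[ht]
\[
\begin{array}{|l|c|c|c|}
\hline
Z & \Mid(p,q) & \End(p,q) & M(x,y,w)\\ \hline
F   & \text{true}        & N(p)\supseteq N(q) & \text{true}\\
R   & \text{true}        & N(p)=N(q)          & N(x)\supseteq N(y)\\
\FT & N(p)\supseteq N(q) & N(p)\supseteq N(q) & N(w)\subseteq N(y)\\
\RT & N(p)=N(q)          & N(p)=N(q)          & N(x)=N(y)\text{ and }N(w)\subseteq N(y)\\
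\hline
\end{array}
\]
\caption{The four linear semantics of a layer.}\label{tab}
\end{table}

\begin{defi}\label{def:sem}
A run $p_0\tran{a_1}\cdots\tran{a_n}p_n$ is \emph{matched} by a run
$q_0\tran{a_1}\cdots\tran{a_n}q_n$ if $\Mid(p_i,q_i)$ for $0\le i<n$, and
$\End(p_n,q_n)$. We write $p\le_N^Z q$ if every run of $p$ is matched by a run
of $q$, and $p\equiv_N^Z q$ if moreover $q\le_N^Z p$.
\end{defi}

These are the preorders denoted $\le_N^{l(Z)}$ in~\cite{FGPR13}. For $N=I$ they
are the failures, readiness, failure trace and ready trace preorders. For
$N=T$, the rows $F$ and $R$ give impossible and possible futures. For $N=U$
all rows give traces, and for $N=C$ completed traces.\footnote{In
\cite{FGPR13} the values of $C$ are always compared by equality. This gives the
same preorders, since a run whose last state has a transition can be prolonged
before it is matched.}

The axioms, also taken from~\cite{FGPR13}, are the laws of bisimilarity,
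\[
\begin{array}{ll@{\qquad}ll}
(B_1) & x+y\simeq y+x & (B_3) & x+x\simeq x\\
(B_2) & (x+y)+z\simeq x+(y+z) & (B_4) & x+\nil\simeq x,
\end{array}
\]
and two parametric axioms, each with an equational variant:
\[
\begin{array}{lrcl}
(\NS)        & N(x)=N(y) &\Rightarrow& x\preceq x+y\\
(\NS_\equiv) & N(x)=N(y) &\Rightarrow& a(x+y)\simeq a(x+y)+ay\\[1ex]
(\ND)        & M(x,y,w)  &\Rightarrow& a(x+y)\preceq ax+a(y+w)\\
(\ND_\equiv) & M(x,y,w)  &\Rightarrow& ax+a(y+w)+a(x+y)\simeq ax+a(y+w).
\end{array}
\]
For $N=I$ and $N=T$, the axiom $(\NS)$ is called $(\mathit{RS})$ and $(\TS)$,
respectively. Derivations start from the closed instances of the axioms whose
conditions hold, and use reflexivity, transitivity and closure under contexts.
An equation stands for two inequations. As in~\cite{FGPR13}, completeness means
ground-completeness. We usually apply $\Bis$ without mention.

\begin{prop}\label{prop:ax}
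In the presence of $\Bis$ and $(\NS)$:
\begin{enumerate}
\item $(\NS_\equiv)$ is derivable;
\item if $N\ne T$, each of $(\ND)$ and $(\ND_\equiv)$ is derivable from the
  other.
\end{enumerate}
\end{prop}
\begin{proof}
If $N(u)=N(v)$, then $(\NS)$ gives $u\preceq u+v$ and $v\preceq u+v$, so
$u\preceq v$ is derivable iff $u+v\simeq v$ is. For (1), apply this to $u=ay$
and $v=a(x+y)$: here $N(u)=N(v)$ by (N1) and (N3), and $u\preceq v$ by $(\NS)$.
For (2), apply it to $u=a(x+y)$ and $v=ax+a(y+w)$, which have the same initial
actions.
\end{proof}

\section{Observational semantics without the root}\label{sec:obs}

Adding a summand to a process may change what is observed at its root, so
$p\le_N^Z p+q$ fails in general. No later state is affected, which suggests
treating the root separately. We fix $N$ and $Z$.

\begin{defi}
We write $p\lesssim q$ if every run of $p$ of length $n\geq1$ is matched by a
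run of $q$, except that $\Mid(p_0,q_0)$ is not required.
\end{defi}

This is a preorder because $\Mid$ and $\End$ are.

\begin{prop}\label{prop:rec}\hfill
\begin{enumerate}
\item $p\le_N^Z q$ iff $p\lesssim q$ and $N(p)=N(q)$.
\item $\nil\lesssim q$ always holds, and $p_1+p_2\lesssim q$ iff
  $p_1\lesssim q$ and $p_2\lesssim q$.
\item Let $Q=\{z\mid q\tran{a}z\text{ and }\Mid(p,z)\}$. Then $ap\lesssim q$
  iff $\End(p,e)$ for some $e\in Q$ and $p\lesssim\sum Q$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $p\le_N^Z q$, then clearly $p\lesssim q$. The run of length $0$ gives
$N(p)\supseteq N(q)$, and the opposite inclusion follows from
$T(p)\subseteq T(q)$ by (N2). Conversely, $N(p)=N(q)$ implies $\Mid(p,q)$ and
$\End(p,q)$, which are the only requirements that $\lesssim$ omits.

(2) Apart from their initial state, the nonempty runs of a sum are those of its
summands, and $\nil$ has none.

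(3) Matching the run $ap\tran{a}p$ means finding an $a$-derivative $e$ of $q$
with $\End(p,e)$, and any such $e$ is in $Q$. A longer run of $ap$ continues
with a nonempty run of $p$. Matching it means choosing $z\in Q$ and matching
that run of $p$, except at its root, by a run of $z$; equivalently, by a run of
$\sum Q$.
\end{proof}

By (2), choice is a least upper bound for $\lesssim$ and $\nil$ is a least
element.

\section{Relating observations and equations}\label{sec:main}

We consider the two axiom systems
\[
\mathcal P=\{\Bis,(\NS),(\ND_\equiv)\}
\qquad\text{and}\qquad
\mathcal E=\{\Bis,(\NS_\equiv),(\ND_\equiv)\}.
\]
The side condition is tied to the semantics by two implications, which can be
read off each row of Table~\ref{tab} using (N1):
\begin{align}
M(x,y,w)&\ \Longrightarrow\ \End(x+y,x)\text{ and }\Mid(x+y,y+w),\tag{M1}\\
\End(y,x)\text{ and }\Mid(y,w)&\ \Longrightarrow\ M(x,y,w).\tag{M2}
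\end{align}

\begin{prop}\label{prop:sound}
For all $N$ and $Z$, the preorder $\le_N^Z$ is a precongruence that satisfies
the axioms in $\mathcal P$.
\end{prop}
\begin{proof}
We use the three parts of Proposition~\ref{prop:rec}. Equality of local
observations is preserved by the operators, by (N1) and (N3). It holds between
the two sides of $(\NS)$ by (N1), and between those of each other axiom because
they have the same traces. By part (1), only $\lesssim$ remains to be checked.

Part (2) gives monotonicity of choice, $\Bis$ and $(\NS)$. If $p\le_N^Z q$,
part (3) with $Q=\{q\}$ gives $ap\lesssim aq$. Finally, part (2) reduces
$(\ND_\equiv)$ to $a(x+y)\lesssim ax+a(y+w)$. This follows from part (3): by
(M1) we have $Q=\{x,y+w\}$ and can take $e=x$, and $x+y\lesssim\sum Q$ by
part~(2).
\end{proof}

The next proposition contains the whole completeness argument.

\begin{prop}\label{prop:abs}
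Let $(N,Z)\neq(T,R)$. If $p\lesssim q$, then $\mathcal E\vdash q\simeq q+p$.
\end{prop}
\begin{proof}
We use structural induction on the left-hand process, for all $q$ at once. The
case of $\nil$ is $(B_4)$. If $p_1+p_2\lesssim q$, the induction hypothesis
applies to both summands and gives $q\simeq q+p_2\simeq q+p_1+p_2$.

Suppose that $ap\lesssim q$, and take $Q$ and $e$ from
Proposition~\ref{prop:rec}(3). We must show that $p$ belongs to
\[
D=\{r\mid \mathcal E\vdash q\simeq q+ar\}.
\]
This set contains $Q$, is closed under derivable equality, and satisfies:
\begin{enumerate}
\item[(D1)] if $x\in D$, $y+w\in D$ and $M(x,y,w)$, then $x+y\in D$;
\item[(D2)] if $x+y\in D$ and $N(x)\subseteq N(y)$, then $y\in D$.
\end{enumerate}
For (D1), apply $(\ND_\equiv)$ in $q\simeq q+ax+a(y+w)$. For (D2), apply
$(\NS_\equiv)$, with $x+y$ in place of $x$, in $q\simeq q+a(x+y)$.

We first merge the elements of $Q$ into a process $t\in D$ such that
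$p\lesssim t$ and $\Mid(p,t)$.
\begin{itemize}
\item If $Z\ne R$, let $t=\sum Q$. Then $p\lesssim t$, and $\Mid(p,t)$ follows
  from (N1), as $Q$ is nonempty. We obtain $t\in D$ by starting from $e$ and
  adding the elements of $Q$ one at a time, using (D1) with $w=\nil$. The
  condition is vacuous for $F$ and $\FT$. For $\RT$ it holds because all the
  elements and partial sums have the local observation $N(p)$.
\item If $Z=R$, write each $z\in Q$ as $y_z+w_z$, where $y_z$ collects the
  summands that begin with an action in $I(p)$, and let
  $t=e+\sum_{z\in Q}y_z$. The discarded summands match no nonempty run of $p$,
  so $p\lesssim t$; and $\Mid$ is trivial. Since $N\neq T$, (N2) gives
  $N(y_z)\subseteq N(p)=N(e)$. Hence (D1) allows us to add the $y_z$ to $e$ one
  at a time, and $t\in D$.
\end{itemize}

The induction hypothesis gives $\mathcal E\vdash t\simeq p+t$, so $p+t\in D$.
By (M2) we have $M(e,p,t)$, so $e+p\in D$ by (D1). As $\End(p,e)$ implies
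$N(e)\subseteq N(p)$, (D2) yields $p\in D$.
\end{proof}

\begin{thm}[Soundness and completeness]\label{thm:main}
Let $N\in\{U,C,I,T\}$ and $Z\in\{F,R,\FT,\RT\}$, with $(N,Z)\ne(T,R)$. For all
processes $p$ and $q$:
\begin{enumerate}
\item $p\le_N^Z q$ iff $\{\Bis,(\NS),(\ND_\equiv)\}\vdash p\preceq q$;
\item for $N\neq T$, $p\le_N^Z q$ iff $\{\Bis,(\NS),(\ND)\}\vdash p\preceq q$;
\item $p\equiv_N^Z q$ iff $\{\Bis,(\NS_\equiv),(\ND_\equiv)\}\vdash p\simeq q$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:ax}, $\mathcal P$ derives the axioms of $\mathcal E$,
and (2) follows from (1). Soundness is thus given by
Proposition~\ref{prop:sound}. If $p\le_N^Z q$, then $N(p)=N(q)$ and
$p\lesssim q$, so $(\NS)$ and Proposition~\ref{prop:abs} give
$\mathcal P\vdash p\preceq p+q\simeq q$. If $p\equiv_N^Z q$, two applications
of Proposition~\ref{prop:abs} give $\mathcal E\vdash p\simeq p+q\simeq q$.
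\end{proof}

Part (2) with $N=I$ is Theorem~5.4 of~\cite{FGPR13}, and part (1) with $N=T$ is
its Theorem~5.11 for $Z\neq R$.

\begin{exa}\label{exa:if}
Consider impossible futures, that is, $N=T$ and $Z=F$. For $q=ab+ab(c+d)$ and
$p=bc$ we have $ap\lesssim q$, with $e=b$ and $t=b+b(c+d)$. The induction gives
$t\simeq bc+t$; then $(\ND_\equiv)$ adds $a(b+bc)$ to $q$, and $(\NS_\equiv)$
adds $abc$. No sum of summands of the $a$-derivatives of $q$ has the same
traces as $p$, so none is above $p$ in $\le_T^F$. An argument that looks for a
larger derivative among these sums would stop here, whereas $p\lesssim t$ is
all that we need.
\end{exa}

\section{On the possible futures semantics}\label{sec:pf}

Throughout this section $N=T$ and $Z=R$. Thus $p\le_T^R q$ means that whenever
$p$ reaches a state $p'$, the process $q$ reaches by the same trace a state
$q'$ with $T(q')=T(p')$. We first show that this case had to be excluded from
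Theorem~\ref{thm:main}, although it is included in
\cite[Theorem~5.11]{FGPR13}. Possible futures is known to have no finite
unconditional axiomatization~\cite{AFGI04}, but that does not settle the
question for conditional axioms.

\begin{prop}\label{prop:counter}
If there are two distinct actions $a$ and $b$, then $\mathcal P$ is incomplete
for $\le_T^R$.
\end{prop}
\begin{proof}
Let
\[
q_1=a(aa+b),\qquad q_2=aa(a+b),\qquad q=aq_1+aq_2,\qquad
p=q+aa\bigl(aa+a(a+b)\bigr).
\]
We have $T(aa+a(a+b))=T(a(a+b))$. So $T(p)=T(q)$, and the states that the new
summand reaches in one or two steps have the same traces as the corresponding
states of $aq_2$. After $aaa$ it reaches $a$ or $a+b$, both of which $q$ also
reaches by $aaa$. Hence $p\le_T^R q$.

Modulo $\Bis$ a process is a set of summands, choice is union, and $p\ne q$. A
derivation of $p\preceq q$ is a chain of steps, each replacing a subterm $l$ by
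$r$, where $l\preceq r$ is an instance of an axiom. We show that any step that
results in $q$ has $l=r$ modulo $\Bis$. Going backwards along the chain, this
would give $p=q$, so there is no derivation. Note that in such a step $r$ is a
subset of a state reachable from $q$.
\begin{itemize}
\item For $(\TS)$, $r=x+y$ with $T(x)=T(y)$. In each state of $q$, every
  summand has a nonempty trace that the other summands lack. At the root these
  traces are $aab$ and $aaab$; elsewhere the initial actions are distinct.
  Hence $x=y$.
\item For $(\ND_\equiv)$, in either direction, $x$ and $y+w$ are derivatives of
  one state by one action, and $T(y)\subseteq T(x)$. It suffices to show
  $x+y=x$, which is clear if $x=y+w$. Otherwise the state is the root and
  $\{x,y+w\}=\{q_1,q_2\}$. Each $q_i$ has one summand, so $y=\nil$ or $y=y+w$.
  The latter is impossible, because $T(q_1)$ and $T(q_2)$ are
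  incomparable.\qedhere
\end{itemize}
\end{proof}

The obstacle is that a summand must be copied between two states that are
reached by the same trace but have different parents. We therefore allow this
directly, in the spirit of the graph transformations of~\cite{BKO88}.

\begin{defi}
For $\sigma=a_1\dots a_n$ with $n\ge1$, a \emph{$\sigma$-context} is a context
$a_1(u_1+a_2(u_2+\cdots+a_n[\,\cdot\,]\cdots))$, where $u_1,\dots,u_{n-1}$ are
processes. The scheme $(\ND^*)$ consists of the axioms
\[
T(x)\supseteq T(y)\ \Rightarrow\ K[x]+L[y+w]+K[x+y]\simeq K[x]+L[y+w],
\]
where $K$ and $L$ are $\sigma$-contexts for the same $\sigma$.
\end{defi}

For $n=1$ this is $(\ND_\equiv)$.

\begin{thm}\label{thm:pf}
$p\le_T^R q$ iff $\{\Bis,(\TS),(\ND^*)\}\vdash p\preceq q$.
\end{thm}
\begin{proof}
(Soundness) Let $T(x)\supseteq T(y)$. The states on the path to the hole have
the same traces in $K[x+y]$ as in $K[x]$. So a run of $K[x+y]$ that takes no
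transition of $y$ at the hole is matched in $K[x]$. A run that takes one is
matched in $L[y+w]$, with the same last state. Thus
$K[x+y]\lesssim K[x]+L[y+w]$, and the two sides of $(\ND^*)$ have the same
traces. Propositions~\ref{prop:rec} and~\ref{prop:sound} give the rest.

(Completeness) Let $p\le_T^R q$, and call $r$ \emph{absorbed} if $q\simeq q+r$
is derivable. We show, by induction on the size of $p'$, that if $p$ reaches
$p'$ by a nonempty trace $\sigma$, then $K[p']$ is absorbed for some
$\sigma$-context $K$.

The process $q$ reaches by $\sigma$ a state $e$ with $T(e)=T(p')$, so modulo
$\Bis$ it has a summand $K[e]$ with $K$ a $\sigma$-context. For each summand
$bp''$ of $p'$, the induction hypothesis for $p''$ and $\sigma b$ provides an
absorbed process $L[bp''+w]$ with $L$ a $\sigma$-context. Since
$T(bp'')\subseteq T(e)$, one use of $(\ND^*)$ for each summand shows that
$K[e+p']$ is absorbed. As $T(q+K[p'])=T(q)$ and $T(p')=T(e)$, the axiom $(\TS)$
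gives
\[
q\preceq q+K[p']\preceq q+K[e+p']\simeq q,
\]
which completes the induction. Taking traces of length one, every summand of
$p$ is absorbed. Since $T(p)=T(q)$, we conclude that $p\preceq p+q\simeq q$.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

Once the root is set aside, the generic axiomatization of the linear semantics
follows by induction on the syntax of one process. The proof also explains the
three variables of $(\ND)$. The process to be added under the prefix is $y$;
the derivative $x$ matches the run that stops at $y$; and $w$ matches the runs
that go on. By (M2), these two matchings supply the side condition.

Our scheme for possible futures has instances of every depth, and we leave open
whether finitely many axioms with conditions on traces would suffice. The layer
of 2-nested simulation needs different axioms, since there the two sides of
$(\ND_\equiv)$ can have different local observations.

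\begin{thebibliography}{99}

\bibitem{AFGI04}
L.~Aceto, W.~Fokkink, R.~J. van Glabbeek, and A.~Ing\'olfsd\'ottir.
Nested semantics over finite trees are equationally hard.
\emph{Information and Computation}, 191(2):203--232, 2004.

\bibitem{AFI07}
L.~Aceto, W.~Fokkink, and A.~Ing\'olfsd\'ottir.
Ready to preorder: get your BCCSP axiomatization for free!
In \emph{CALCO 2007}, LNCS 4624. Springer, 2007.

\bibitem{BBK87}
J.~C.~M. Baeten, J.~A. Bergstra, and J.~W. Klop.
Ready-trace semantics for concrete process algebra with the priority operator.
\emph{The Computer Journal}, 30(6):498--506, 1987.

\bibitem{BKO88}
J.~A. Bergstra, J.~W. Klop, and E.-R. Olderog.
Readies and failures in the algebra of communicating processes.
\emph{SIAM Journal on Computing}, 17(6):1134--1177, 1988.

\bibitem{BHR84}
S.~D. Brookes, C.~A.~R. Hoare, and A.~W. Roscoe.
A theory of communicating sequential processes.
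\emph{Journal of the ACM}, 31(3):560--599, 1984.

\bibitem{CFG15}
T.~Chen, W.~Fokkink, and R.~J. van Glabbeek.
On the axiomatizability of impossible futures.
\emph{Logical Methods in Computer Science}, 11(3:17), 2015.

\bibitem{DH84}
R.~De Nicola and M.~Hennessy.
Testing equivalences for processes.
\emph{Theoretical Computer Science}, 34:83--133, 1984.

\bibitem{DMS19}
U.~Dorsch, S.~Milius, and L.~Schr\"oder.
Graded monads and graded logics for the linear time--branching time spectrum.
In \emph{CONCUR 2019}. arXiv:1812.01317.

\bibitem{FG07}
D.~de Frutos Escrig and C.~Gregorio Rodr\'iguez.
Simulations up-to and canonical preorders.
In \emph{SOS 2007}, ENTCS 192(1). Elsevier, 2007.

\bibitem{FG08}
D.~de Frutos Escrig and C.~Gregorio Rodr\'iguez.
Universal coinductive characterisations of process semantics.
In \emph{IFIP TCS 2008}. Springer, 2008.

\bibitem{FGPR13}
D.~de Frutos Escrig, C.~Gregorio Rodr\'iguez, M.~Palomino, and D.~Romero
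Hern\'andez.
Unifying the linear time-branching time spectrum of strong process semantics.
\emph{Logical Methods in Computer Science}, 9(2:11):1--74, 2013.
arXiv:1304.6574.

\bibitem{Gla01}
R.~J. van Glabbeek.
The linear time--branching time spectrum I.
In \emph{Handbook of Process Algebra}, pages 3--99. Elsevier, 2001.

\bibitem{HM85}
M.~Hennessy and R.~Milner.
Algebraic laws for nondeterminism and concurrency.
\emph{Journal of the ACM}, 32(1):137--161, 1985.

\end{thebibliography}

\end{document}
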